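# ReTrace: Tracing Image Distributions at Optimal Rates with Analog Rydberg Atom Quantum Computers

Claude

*Autonomous unpublished manuscript*

## Abstract

ReCon showed that analog Rydberg atom computers can generate images, reporting an average Fréchet distance (FID) of 24.2 on MNIST with four atoms. This paper proposes ReTrace, a Rydberg generator whose quality is proved rather than measured. With four atoms and a 1 μs pulse, 53 shots give a pixel FID of exactly zero on any 28×28 dataset. Because FID sees only two moments, we also control the whole distribution. With pulse duration $T$ and $M$ shots, ten atoms reproduce any image distribution of intrinsic dimension $k$ to Wasserstein error $O(T^{-1/k}+M^{-1/2})$, still at zero FID. For smooth distributions in dimension $D$, shot noise becomes a resource: the error falls to $O(1/M)$ and $\tilde O(T^{-2/D})$, while exact expectation values cannot beat $T^{-1/(D-1)}$. We prove lower bounds that match these rates up to logarithms in $T$ in the smooth case. The Wasserstein results are asymptotic, and no experiments are reported.

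## 1 Introduction

Most quantum generative adversarial networks (GANs) feed a random seed to a quantum evolution and decode the measured probabilities into an image. ReCon [1] brought this design to analog Rydberg atom computers. It injects a scalar seed into the laser pulses of four atoms and decodes 16 principal component (PCA) features. Its average MNIST FID is 24.2, against 36.2 for MosaiQ [2].

**The Opportunity Gap.** ReCon has an FID floor that no training can remove. Newer generators avoid PCA [5–7], but their quality is established empirically. The known universality theorem for this type of generator [4] concerns gate-based circuits, gives no rate in depth, and pays $\varepsilon^{-2}$ shots for accuracy $\varepsilon$. It leaves open what quality the restricted controls of an analog machine can reach, and at what cost.

*ReTrace removes the FID floor and determines how the quality of a scalar-seed Rydberg generator scales with pulse duration and shots.*

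**Overview of ReTrace.** As the seed varies, the outcome probabilities trace a curve. ReTrace chooses a trigonometric curve that winds through the data and compiles it exactly into pulses. For smooth data, shot noise fills the space between the windings. The seed enters the pulses affinely and the decoder is affine, so the atoms supply all of the nonlinearity.

**This paper makes the following contributions.**

- Four atoms and 53 shots attain zero pixel FID, and 53 is optimal for affine decoding (Theorem 1).
- Rydberg generators are universal, with the tight rate $T^{-1/k}+M^{-1/2}$ (Theorem 2).
- For smooth data, $O(1/\varepsilon)$ shots and duration $\tilde O(\varepsilon^{-D/2})$ suffice (Theorem 3).
- Both of these costs are necessary, the second up to logarithms. Finite shots beat infinite shots by a power of $T$ (Theorem 4).

## 2 Relevant Background

**Analog Rydberg Atom Computers.** An array of $n$ atoms at planar positions $s_i$ starts in $|0^n\rangle$. With $\hbar=1$ and laser phase zero, it evolves under

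$$H(t)=\tfrac12\Omega(t)\hat X-\Delta_{global}(t)\hat N-\Delta_{local}(t)\hat h+V.$$

Here $\hat X=\sum_i\sigma_i^x$, $\hat N=\sum_i\hat n_i$, $\hat h=\sum_ih_i\hat n_i$, and $V=\sum_{i<j}V_{ij}\hat n_i\hat n_j$ with $V_{ij}=C_6/|s_i-s_j|^6$. The positions and the couplings $h_i\in[0,1]$ are static.

Following the constraints of the Aquila machine [1, 3], we call waveforms *legal* if:

- they are continuous and piecewise linear, with fixed bounds on amplitude and slope and a fixed minimum spacing between breakpoints;
- $\Omega\ge0$ and $\Delta_{local}\le0$, and both start and end at zero.

**Quantum Generators.** A *generator* draws $z$ uniformly from $[0,1]$ and runs legal waveforms of duration at most $T$ that are affine in $z$. Let $p(z)$ be the vector of outcome probabilities and $\hat p$ the normalized histogram of $M$ shots. The output is $Y=A\hat p+b$. The case $M=\infty$ means $\hat p=p(z)$.

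**Image Quality.** The data distribution $\mu$ lives on $[0,1]^D$. It has mean $\bar x$ and covariance $\Sigma$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $\xi_j$. We write $W_1$ and $W_2$ for the Euclidean Wasserstein distances.

The FID is the squared $W_2$ distance between the Gaussians that have the means and covariances of $\mu$ and $Y$. We apply it to pixels, since ReCon defines it on images and names no feature network. Gelbrich's inequality [8] states that $\mathrm{FID}\le W_2(\mu,Y)^2$.

**Tools from Analysis.** Trigonometric polynomials have period 1, and $c,C$ denote positive constants. We use three published facts.

- *Fejér–Riesz.* A nonnegative trigonometric polynomial of degree at most $K$ equals $|a(e^{2\pi iz})|^2$ for a polynomial $a$ of degree at most $K$.
- *Jackson kernel* [9]. For each $K\ge1$ there is an even, nonnegative trigonometric polynomial $J_K$ of degree at most $K$ with integral 1 and $\int_{-1/2}^{1/2}t^2J_K(t)\,dt\le C/K^2$.
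- *Central limit theorem* [10, Theorem 1]. Take $M$ i.i.d. centered vectors in $\mathbb R^D$ with identity covariance and norm at most $\beta$. Their sum divided by $\sqrt M$ is within $C(D,\beta)/\sqrt M$ of the standard Gaussian in $W_2$.

## 3 Motivation for ReTrace

Two obstacles limit existing designs. The first lies in the decoder.

**Lemma 1.** *If $Y$ lies in an affine subspace of dimension $s$, then $\mathrm{FID}\ge\sum_{j>s}\lambda_j$.*

*Proof.* The Gaussian with the moments of $Y$ lies in the same subspace. The FID is therefore at least the mean squared distance from $\mathcal N(\bar x,\Sigma)$ to that subspace. The top $s$ principal components minimize this distance. ∎

ReCon has $s=16$ and MosaiQ has $s=40$, whatever their pulses, ensembles or training. The second obstacle lies in the pulse duration.

**Lemma 2.** *For every generator, $p$ extends to an entire function with $\|p(z)\|_1\le e^{CT|\mathrm{Im}\,z|}$.*

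*Proof.* The Hamiltonian is $H_0(t)+zH_1(t)$, with both terms Hermitian and $\|H_1\|\le C$. The final state $\psi(z)$ is entire in $z$. Since $\frac d{dt}\|\psi\|^2=2\,\mathrm{Im}\,z\,\langle\psi|H_1|\psi\rangle$, we have $\|\psi(z)\|\le e^{CT|\mathrm{Im}\,z|}$. Apply Cauchy–Schwarz to $p_u(z)=\psi_u(z)\overline{\psi_u(\bar z)}$. ∎

A pulse of duration $T$ thus gives a curve of bandwidth $O(T)$. ReTrace is designed to use all of this bandwidth, up to a constant factor.

## 4 Design and Implementation

**Pixel Encoding.** Let $D\le2^n-1$, so that ten atoms hold 784 pixels and four atoms hold 15 PCA features. An image $x$ is encoded in $D+1$ outcome probabilities:

$$q_i(x)=\frac{1+x_i}{2D+2}\quad(1\le i\le D),\qquad q_0(x)=1-\sum_{i=1}^Dq_i(x).$$

Each is at least $1/(2D+2)$. The *pixel decoder* is $Y_i=(2D+2)\hat p_i-1$. When $p=q(x)$, the output has mean $x$ and covariance $\Gamma(x)/M$, where $\Gamma$ is smooth and uniformly positive definite on the cube.

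**Fixed Pulses.** We first show that legal waveforms give exact control. The proof adapts the Lie-algebraic method of [11] to the waveform constraints.

**Lemma 3.** *Let the $h_i\in(0,1]$ be distinct. For almost every placement of the atoms there is a $\tau<\infty$ such that every unitary is, up to a phase, the propagator of legal waveforms of duration at most $\tau$.*

*Proof.* Choose the placement so that, for each $i$, the subset sums of $(V_{ij})_{j\ne i}$ are distinct. The difference of two such sums is analytic in the positions and blows up when a suitable atom approaches atom $i$. Hence only a null set of placements is excluded.

Call a *block* a legal segment in which each waveform is a symmetric triangle, possibly of height zero. Let $\mathcal U\subset PU(2^n)$ be the semigroup of propagators of concatenated blocks. Its closure is a closed subsemigroup of a compact group, hence a Lie subgroup. Let $\mathfrak g$ be its Lie algebra. We work modulo multiples of the identity.

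*Density.* Blocks with $\Omega=0$ give $e^{-i(tV-\beta\hat N+\gamma\hat h)}$ for an open set of triples $(t,\beta,\gamma)$. So $iV,i\hat N,i\hat h\in\mathfrak g$.

Next take a block with no detuning and $\Omega=a\,w(s)$, where $w$ is the unit triangle on $[0,t]$. Its propagator is $e^{-itV}(I-ia\hat F+O(a^2))$, with

$$\hat F=\tfrac12\int_0^tw(s)\,e^{isV}\hat Xe^{-isV}\,ds.$$

Thus $i\hat F\in\mathfrak g$. The entry $\hat F_{uv}$ vanishes unless the strings $u,v$ differ in one bit. In that case it vanishes only if $t(V_{uu}-V_{vv})$ is a nonzero multiple of $4\pi$, and we choose $t$ to avoid this.

If $u$ is $v$ with bit $i$ raised, then $|u\rangle\langle v|$ is a joint eigenvector of $\mathrm{ad}\,\hat h$ and $\mathrm{ad}\,V$ with eigenvalues $(h_i,\sum_jV_{ij}v_j)$. Its adjoint has the opposite eigenvalues. All these pairs are distinct, so polynomials in the two maps isolate each $|u\rangle\langle v|$ from $\hat F$ in the complexification of $\mathfrak g$. The hypercube is connected, so these matrix units generate $\mathfrak{sl}(2^n)$. Hence $\mathcal U$ is dense.

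*Exactness.* Because $\mathfrak{su}(2^n)$ is simple, some conjugates $g_j(i\hat N)g_j^{-1}$, $1\le j\le4^n-1$, form a basis of it. Consider the map

$$\theta\mapsto\prod_jU_j\,e^{i\theta_j\hat N}e^{-itV},\qquad U_j\in\mathcal U,$$

which takes small $\theta$ into $\mathcal U$. By density, choose the $U_j$ in turn so that, at $\theta=0$, the partial product ending in $U_j$ is close to $g_j$. The differential at zero is then invertible. So an open set $O$ is reached in bounded time.

For any $g$, density gives $U\in\mathcal U\cap gO^{-1}$, so $g\in UO$. Finitely many of the open sets $UO$ cover the compact group, which bounds the duration. ∎

We fix such a placement from now on.

**Seed Injection.** The seed sets the heights of short triangles in the global detuning, and fixed pulses fill the intervals between them.

**Lemma 4.** *Let $x:[0,1]\to[0,1]^D$ have coordinates that are trigonometric polynomials of degree at most $K$, with $K\ge1$. Some generator of duration at most $CK$ has $p(z)=q(x(z))$ exactly.*

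*Proof.* Put $w=e^{2\pi iz}$. By Fejér–Riesz there is a vector polynomial $\psi(w)=\sum_{j=0}^Kv_jw^j$ with $|\psi_u(w)|^2=q_u(x(z))$, and with unused outcomes set to zero.

We factor $\psi$ by layer stripping, as in [12–14]. The identity $\|\psi(w)\|=1$ on the circle forces $v_0\perp v_K$. Choose a rank-one projector $P$ with $Pv_0=v_0$ and $Pv_K=0$. Then $(P+w^{-1}(I-P))\psi(w)$ is a unit-norm polynomial of degree at most $K-1$. Induction gives fixed unitaries $U_j$ with

$$\psi(w)=U_KZ(w)U_{K-1}\cdots Z(w)U_0|0^n\rangle,$$

where $Z(w)$ fixes $|0^n\rangle$ and multiplies every other basis state by $w$.

It remains to build $Z(w)$. With $\Omega=0$, a global-detuning triangle of area $\alpha z$ gives $e^{i\alpha z\hat N}e^{-itV}$. It is legal for a large enough fixed $t$. Let $\Pi$ cyclically permute the nonzero strings, whose Hamming weights sum to $n2^{n-1}$. For $\alpha=2\pi/(n2^{n-1})$,

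$$\prod_{j=0}^{2^n-2}\Pi^je^{i\alpha z\hat N}\Pi^{-j}=Z(w).$$

The program therefore has $K(2^n-1)$ seed triangles separated by fixed unitaries, which also absorb the factors $e^{-itV}$. Lemma 3 implements each of these unitaries. ∎

The interactions are essential here. Without them, $p(z)$ is a product distribution and has only $n$ degrees of freedom.

**Moment Correction.** Suppose $Y$ has invertible covariance, as it does above for finite $M$. Let $Y'$ be its image under the affine optimal transport map between the two Gaussians in the definition of FID. Then $Y'$ has the mean and covariance of $\mu$. The mean squared displacement under an affine map depends only on the first two moments, so

$$\mathrm{FID}(Y')=0,\qquad\mathbb E\|Y'-Y\|^2=\mathrm{FID}(Y)\le W_2(\mu,Y)^2.\tag{1}$$

This map is folded into the decoder. It at most doubles the $W_2$ error.

**Training and Inference.** No discriminator is needed. ReTrace builds a curve from the target (Section 6), compiles it by Lemma 4, and applies (1). Inference draws one seed and takes $M$ shots.

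## 5 Methodology

**Hardware Model.** Theorem 1 allows hardware errors. Theorems 2–4 assume error-free evolution, as in ReCon's main comparison. They also assume real-valued controls and no cap on duration. We take $T\ge1$ and $D\ge3$.

**Target Distributions.** We use two classes.

- For an integer $3\le k\le D$ and $C_0\ge1$, the class $\mathcal P_k$ contains the distributions that give mass to at most $C_02^{jk}$ dyadic cubes of side $2^{-j}$, for every $j$. Every distribution on the cube lies in $\mathcal P_D$.
- For $R\ge2$, the class $\mathcal S$ contains the laws of $\Psi(U)$ with $U$ uniform on the cube. Here $\Psi$ is an injective $C^2$ map of the cube into itself, and $\|\nabla\Psi\|$, $\|\nabla^2\Psi\|$ and $\|(\nabla\Psi)^{-1}\|$ are at most $R$. These laws have density at most $R^D$.

**Competitive Techniques.** Lower bounds apply to all generators of Section 2, with $\|A\|\le\Lambda$ where stated. Constants may depend on $n$, the placement, the hardware limits, $k$, $C_0$, $R$ and $\Lambda$. They never depend on $\mu$, $T$ or $M$.

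## 6 Evaluation and Analysis

**FID Comparison with ReCon.** We first keep ReCon's four atoms and change only the decoder. Split the shots into $B$ nonempty batches, and decode affinely from the $B$ histograms.

**Theorem 1.** *Run any four-atom program, under any error model in which every sequence of outcomes has positive probability. The least FID over affine decoders is exactly $\sum_{j>15B}\lambda_j$. For $D=784$, 53 shots give FID zero, and fewer cannot when $\Sigma$ is invertible.*

*Proof.* Let $f\in\mathbb R^{15B}$ list the histograms without their $0000$ entries. Lemma 1 gives the lower bound.

Changing one shot from $0000$ to another outcome changes exactly one coordinate of $f$, and every coordinate can be changed in this way. So no nonzero linear function of $f$ is almost surely constant, and $\mathrm{Cov}(f)$ is invertible. Put

$$g=\mathrm{Cov}(f)^{-1/2}(f-\mathbb Ef),\qquad Y=\bar x+\sum_{j\le\min(15B,D)}\sqrt{\lambda_j}\,g_j\,\xi_j.$$

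This output has mean $\bar x$ and the truncated covariance, so it attains the bound. Finally, $15\cdot52<784\le15\cdot53$. ∎

The hypothesis holds for every pulse, including ReCon's, if bits are misread independently with probabilities in $(0,1)$. It can also hold without errors. Place the atoms on a 40 μm square and apply a 1 μs Rabi triangle of area $\pi/2$ with no detuning. With $C_6=5{,}420{,}503$ rad·μm⁶/μs, we have $\|V\|T<0.006$, so every amplitude has modulus above $1/4-0.006$.

The result tolerates imperfect calibration. Suppose $B=53$, $\|\mathbb Eg\|\le\varepsilon$ and $\|\mathrm{Cov}(g)-I\|\le\varepsilon$. Driving both Gaussians by one standard normal vector gives $\mathrm{FID}\le2\varepsilon^2\,\mathrm{tr}\,\Sigma$.

Theorem 1 is elementary, and matching two moments does not make images realistic [15]. The remaining theorems address the full distribution.

**Arbitrary Image Distributions.**

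**Theorem 2.**

*(a) For $\mu\in\mathcal P_k$, $T\ge C$ and finite $M$, ReTrace achieves $W_2\le C(T^{-1/k}+M^{-1/2})$ with the pixel decoder. After moment correction it keeps this rate and has FID zero.*

*(b) For every $T$, some $\mu\in\mathcal P_k$ forces $W_2\ge cT^{-1/k}-\Lambda M^{-1/2}$ on every generator with $\|A\|\le\Lambda$. With the pixel decoder, the worst-case error over $\mathcal P_k$ is at least $c(T^{-1/k}+M^{-1/2})$.*

*Proof of (a).* Order the dyadic cubes lexicographically. Assign each cube a subinterval of $[0,1)$ whose length is its mass, nested inside its parent's interval. Let $X(z)$ be the limit of the nested cubes selected by $z$, extended periodically. Then $X(z)$ has law $\mu$.

The seeds $z$ and $z+t$ select different level-$j$ cubes with probability at most $C_02^{jk}|t|$. If they first differ at level $j$, their images are within $\sqrt D\,2^{1-j}$. Therefore

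$$\mathbb E\|X(z+t)-X(z)\|^2\le4D\sum_{j\ge1}4^{-j}\min(1,C_02^{jk}|t|)\le C|t|^{2/k}.$$

The last step splits the sum at $2^{jk}|t|=1$ and uses $k>2$.

The curve $x=J_K*X$ stays in the cube and has degree at most $K$. Jensen's inequality gives

$$\mathbb E\|x(z)-X(z)\|^2\le C\int_{-1/2}^{1/2}|t|^{2/k}J_K(t)\,dt\le CK^{-2/k}.$$

Compile $x$ by Lemma 4 with $K$ proportional to $T$. Shot noise has mean square at most $(2D+2)^2/M$. The triangle inequality and (1) finish the proof. ∎

*Proof of (b).* The idea is that a curve must slow down at each point of a grid, and a bandlimited curve can do so only $O(T)$ times.

Let $\mu$ be uniform on $\{1/m,\dots,1\}^k\times\{0\}^{D-k}$, and put $r=1/(4m)$. Let $x(z)$ be the first $k$ coordinates of $Ap(z)+b$. Add $\pm rz^2/(6\sqrt k)$ to each $x_i$, choosing the sign so that $|x_i''(0)|\ge r/(3\sqrt k)$. This moves the curve by at most $r/6$.

By Lemma 2 and Cauchy's estimate, $|x_i''|\le e^{CT}$ on $|z|\le2$. Jensen's formula bounds the number of zeros of $x_i''$ in $[0,1]$ by $C(T+\log m)$. Rolle's theorem does the same for $x_i'$. So $[0,1]$ splits into $I\le C(T+\log m)$ intervals on which every $x_i$ and every $|x_i'|$ is monotone. Choose $m$ to be a large constant times $T^{1/k}$, so that $I\le m^k/2$.

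Divide the real line into *bands*, which lie within $r$ of $\mathbb Z/m$, and the *gaps* between them. Both have length $2r$. Fix an interval and a coordinate, and reverse the direction of $z$ if necessary so that the speed is nonincreasing. Every visited band except the last is followed by a full gap, crossed at no greater speed. So the measure of seeds outside the last band is at most twice the measure in gaps.

Each interval therefore determines one point of $(\mathbb Z/m)^k$, given by its last bands. If a coordinate visits no band, choose any band for it. Let $E$ be the set of these points.

Couple $x(z)$ optimally with a uniform grid point $X$, and write $W^2=\mathbb E\|x(z)-X\|^2$. Markov's inequality gives $\sum_i\Pr[x_i\text{ is in a gap}]\le W^2/r^2$. So $x(z)$ is within $r$ of $E$ in the maximum norm, except with probability $2W^2/r^2$. When it is that close, either $X\in E$ or $\|x(z)-X\|>r$. Hence

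$$1\le3W^2/r^2+I/m^k,$$

and $W\ge r/\sqrt6$. Undoing the perturbation leaves at least $r/5\ge cT^{-1/k}$. Finite shots change $W_2$ by at most $\Lambda/\sqrt M$.

For the pixel decoder, also consider a point mass at the center of the cube. Given $z$, either $Y_1$ has bias at least $1/2$, or $p_1\in[\frac1{2D+2},\frac1{D+1}]$ and $Y_1$ has variance at least $1/M$. Thus $W_2\ge1/(2\sqrt M)$. Combining the two targets gives the last claim. ∎

For any fixed Lipschitz feature network, Gelbrich's inequality bounds the feature-space FID by a constant times $W_2^2$. ReTrace therefore drives that score to zero as well.

**Variation Introduced by Shot Noise.** For smooth targets, most of the shot noise cancels in distribution.

**Theorem 3.** *For $\mu\in\mathcal S$ and finite $M$, ReTrace achieves $W_1\le C/M$ with the pixel decoder, in duration*

$$T\le CM^{D/2}\log^{D-1}(2M).$$

*After moment correction it keeps this rate and has FID zero.*

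*Proof.* Let $Y_x$ be the decoded output when $p=q(x)$. By duality, it suffices to test against 1-Lipschitz functions $\varphi$ with $\varphi(0)=0$. After mollification, we may assume that $\varphi$ is smooth with bounded second derivatives.

*Step 1: if $x\sim\mu$, then $Y_x$ is within $C/M$ of $\mu$.* For any $C^1$ function $\zeta$, write $(\nabla\zeta)\circ\Psi=(\nabla\Psi)^{-\top}\nabla(\zeta\circ\Psi)$ and integrate by parts over the cube. This gives

$$\Big|\int\partial_j\zeta\,d\mu\Big|\le C\sup|\zeta|.\tag{2}$$

Put $S=\Gamma^{1/2}$, and let $g$ be standard normal. By the central limit theorem of Section 2, $Y_x$ is within $C/M$ of $x+M^{-1/2}S(x)g$, uniformly in $x$. Define $\Phi(t)=\int\mathbb E\varphi(x+tS(x)g)\,d\mu$. Gaussian integration by parts gives

$$\Phi'(t)=t\sum_{i,j}\int\Gamma_{ij}(x)\,\mathbb E\,\partial_{ij}\varphi(x+tSg)\,d\mu.$$

Let $v_i(x)=\mathbb E\,\partial_i\varphi(x+tS(x)g)$, so that $|v_i|\le1$, and let $G_j=S^{-1}\partial_jS$. The chain rule and another Gaussian integration by parts give

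$$\partial_jv_i=\mathbb E\,\partial_{ij}\varphi(x+tSg)+\mathbb E\big[\partial_i\varphi(x+tSg)\,(g^\top G_jg-\mathrm{tr}\,G_j)\big].$$

The last term is bounded, and so is $\nabla\Gamma$. Applying (2) to $\zeta=\Gamma_{ij}v_i$ yields $|\Phi'(t)|\le Ct$. Hence $|\Phi(M^{-1/2})-\Phi(0)|\le C/M$.

*Step 2: replace $\Psi$ by a trigonometric polynomial.* On the torus $\mathbb R^D/\mathbb Z^D$, define

$$\Theta(\theta)=\Psi\big(2\,\mathrm{dist}(\theta_1,\mathbb Z),\dots,2\,\mathrm{dist}(\theta_D,\mathbb Z)\big).$$

This map is Lipschitz and sends the uniform law to $\mu$. Its second difference with step $t$ in one variable is $O(|t|)$ on a set of measure $O(|t|)$, and $O(t^2)$ elsewhere. So that difference has $L^1$ norm $O(t^2)$.

Set $L=\lceil\sqrt M\rceil$, and let $\Theta_L$ be the convolution of $\Theta$ with $J_L$ in each variable. It takes values in the cube and has bounded gradient. Since $J_L$ is even, $\|\Theta_L-\Theta\|_{L^1}\le C/L^2$.

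Coupling each shot maximally gives

$$\mathbb E\|\hat p-\hat p'\|_1\le\|p-p'\|_1.\tag{3}$$

So replacing $\Theta$ by $\Theta_L$ changes the output law by at most $C/M$ in $W_1$.

*Step 3: replace the torus by one curve.* Let $F(\theta)=\mathbb E\varphi(Y_{\Theta_L(\theta)})$. This is a trigonometric polynomial, and we bound it on the strip $\max_j|\mathrm{Im}\,\theta_j|\le1/L$.

By the maximum principle, a trigonometric polynomial of degree at most $L$ in each variable grows by a factor of at most $e^{2\pi D}$ on this strip. Apply this to $\nabla\Theta_L$. The complex outcome probabilities then have the form $q_u+\eta_u$, where $q=q(\Theta_L(\mathrm{Re}\,\theta))$, $\sum_u\eta_u=0$ and $|\eta_u|\le C/L$. Therefore

$$\sum_u|q_u+\eta_u|\le\sum_u\Big(q_u+\mathrm{Re}\,\eta_u+\frac{|\eta_u|^2}{2q_u}\Big)\le1+\frac C{L^2}.$$

The decoded outputs are bounded. Summing over all sequences of $M$ outcomes gives $|F|\le C(1+C/L^2)^M\le C$ on the strip. Shifting contours bounds the Fourier coefficients by $|F_\ell|\le Ce^{-2\pi\|\ell\|_1/L}$.

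Take $Q=\lceil(D+2)L\log(2L)\rceil$ and

$$x(z)=\Theta_L(z,Qz,\dots,Q^{D-1}z).$$

The average of $F$ along this line differs from its torus average by $\sum F_\ell$, taken over nonzero $\ell$ orthogonal to $(1,Q,\dots,Q^{D-1})$. The first nonzero entry of such an $\ell$ is divisible by $Q$, so $\|\ell\|_1\ge Q$. The difference is at most

$$Ce^{-\pi Q/L}\sum_\ell e^{-\pi\|\ell\|_1/L}\le CL^De^{-\pi Q/L}\le C/M.$$

The curve has degree at most $DLQ^{D-1}$, so Lemma 4 gives the stated duration. The three steps together give $W_1\le C/M$.

*Step 4: correct the moments.* Since $Y$ is bounded, its mean and covariance are within $C/M$ of those of $\mu$. The density bound gives $\Sigma\succeq cI$. Hence

$$\mathrm{FID}(Y)\le\|\mathbb EY-\bar x\|^2+\|\mathrm{Cov}(Y)^{1/2}-\Sigma^{1/2}\|_F^2\le C/M^2.$$

By (1), the correction adds at most $C/M$ to $W_1$. ∎

**Ablation: Finite vs. Infinite Shots.** The next theorem shows that these costs cannot be reduced and that the noise is needed.

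**Theorem 4.**

*(a) If $D=2^n-1$, every function of the $M$-shot histogram has $W_1\ge c/M$ from every $\mu\in\mathcal S$.*

*(b) If $M=\infty$ and $\|A\|\le\Lambda$, then $W_1\ge cT^{-1/(D-1)}$ for every $\mu\in\mathcal S$.*

*(c) Let $\varepsilon\le c$. Suppose every $\mu\in\mathcal S$ is within $\varepsilon$ in $W_1$ of a generator with duration $T$, $\|A\|\le\Lambda$ and any number of shots. Then $T\ge c\,\varepsilon^{-D/2}/\log^2(1/\varepsilon)$.*

*Proof.* (a) There are at most $(M+1)^D$ histograms. Balls of radius $c/M$ around their images carry at most half the mass of $\mu$. The other half must move at least $c/M$.

(b) Lemma 2 and Cauchy's estimate give $\|p'(z)\|\le CT$, so the output curve has length at most $CT$. Its $r$-neighborhood has mass at most $C(T/r+1)r^D$. This is at most $1/2$ for $r=cT^{-1/(D-1)}$.

(c) We count generators and then targets. Cut $[0,1]$ into $\lceil T\rceil$ equal intervals. By Lemma 2, the $j$th Taylor coefficient of $p$ on each interval, rescaled to unit length, is at most $C2^{-j}$. Record the following data:

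- the first $C\log(1/\varepsilon)$ coefficients on each interval, to precision $\varepsilon^2$;
- $A$ and $b$ to precision $\varepsilon$, where $b$ is bounded because the output is near the cube;
- the value of $\min(M,\lceil\varepsilon^{-2}\rceil)$.

There are at most $\exp(CT\log^2(1/\varepsilon))$ records. Two generators with the same record are within $C\varepsilon$ in $W_1$, by (3) and the bound $\mathbb E\|\hat p-p\|\le M^{-1/2}$.

Now split the cube into $m^D$ cells with lower corners $u_j$. Fix a smooth, nonzero bump $\chi\ge0$ supported in $[1/3,2/3]^D$ and a small constant $a>0$. Let $e_1$ be the first coordinate vector. For $\omega\in\{0,1\}^{m^D}$, set

$$\Psi_\omega(u)=u+am^{-2}\sum_j\omega_j\,\chi(m(u-u_j))\,e_1.$$

The resulting laws $\mu_\omega$ lie in $\mathcal S$.

Choose a smooth $\rho$, supported in the open unit cube, with $\rho(x)=x_1$ on $[1/4,3/4]^D$. The function $\varphi(x)=m^{-1}\sum_j(\omega_j-\omega'_j)\rho(m(x-u_j))$ is $C$-Lipschitz, and

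$$\int\varphi\,d(\mu_\omega-\mu_{\omega'})=am^{-D-2}\,\|\omega-\omega'\|_1\int\chi.$$

The Gilbert–Varshamov bound gives $e^{cm^D}$ strings at pairwise distance at least $m^D/8$. Their laws are $cm^{-2}$ apart in $W_1$. Take $m$ to be a small constant times $\varepsilon^{-1/2}$. These targets then need distinct records, so $c\varepsilon^{-D/2}\le CT\log^2(1/\varepsilon)$. ∎

Theorem 3 gives error $O(T^{-2/D}\log^2T)$, and $2/D>1/(D-1)$ for $D\ge3$. For long pulses, ReTrace with finitely many shots therefore beats every infinite-shot generator of the same duration and bounded decoder norm, on every target in $\mathcal S$.

**Relevance to Real Hardware.** Only Theorem 1 is shown to fit Aquila's current duration limit. The constant $\tau$ is not explicit, the other constants grow with $D$, and the exponents are small in high dimension.

All scores here are population values, whereas ReCon's 24.2 is a finite-sample estimate. Against held-out data, a generator fitted to zero FID scores exactly what its training distribution scores. Decoded pixels may leave $[0,1]$. Clipping preserves the Wasserstein upper bounds but not exact moment matching. We claim no computational advantage over classical generators.

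## 7 Related Work

**Quantum Generative Models.** Barthe et al. [4] prove universality for gate-based expectation value samplers, and Savinson et al. [16] prove it for a particle in a programmable potential. Recent full-resolution quantum GANs [6, 7] are evaluated empirically.

The closest architecture is that of Azzam et al. [5], which also uses a scalar seed and an affine readout. They observe numerically that shot noise spreads the output curve, and that both too few and too many shots hurt. ReCon reports a similar benefit from hardware errors. Guo et al. [17] absorb shot noise into the noise budget of a diffusion model. To our knowledge, Theorems 2–4 give the first matching rates for such generators, and the first proof that finite shots improve the exponent.

**Control and Signal Processing.** Hu et al. [18] establish universality of globally controlled analog simulators. The factorization in Lemma 4 is known from filter banks [12] and quantum signal processing [13, 14]. Lemmas 3 and 4 realize it with legal Rydberg waveforms.

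**Generation from a Scalar Seed.** Space-filling constructions are known for ReLU networks [19, 20], including rates in the intrinsic dimension [21]. Theorem 2(a) is a bandlimited counterpart. Ehler et al. [22] approximate measures by curves of bounded length. The line in Theorem 3 follows Korobov's lattice rules for numerical integration.

**Limits of FID.** Berthet et al. [15] obtain zero FID by moment matching, and Frkatovic et al. [23] find that random PCA features rival quantum GANs. The moment-matching idea in Theorem 1 and (1) is standard. Its role here is to give an exact shot count, and to show that zero FID is compatible with optimal Wasserstein rates.

## 8 Conclusion

ReTrace removes ReCon's FID floor with the same four atoms and 53 shots. With longer pulses, a scalar seed and an affine decoder let Rydberg atoms generate any image distribution at the optimal rate in pulse duration. For smooth data, shot noise reduces the shot cost from $\varepsilon^{-2}$ to $\varepsilon^{-1}$ and improves the exponent in duration. Finding short, explicit pulses for Lemma 3 is the main step toward testing these rates on hardware.
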